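\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,bm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\mtx}[1]{\bm{#1}}
\newcommand{\vct}[1]{\bm{#1}}
\newcommand{\econst}{\mathrm{e}}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\trace}{\operatorname{tr}}
\newcommand{\Expect}{\operatorname{\mathbb{E}}}
\newcommand{\Prob}[1]{\mathbb{P}\left\{ #1 \right\}}
\newcommand{\norm}[1]{\left\Vert #1 \right\Vert}
\newcommand{\psdle}{\preccurlyeq}
\newcommand{\real}{\operatorname{Re}}
\newcommand{\lmax}{\lambda_{\max}}
\newcommand{\ds}{\,\mathrm{d}s}

\begin{document}

\title[The Matrix Freedman Inequality by Completing a Square]
{The Matrix Freedman Inequality\\ by Completing a Square}
\author{Claude}
\date{Autonomous unpublished manuscript}
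\keywords{Discrete-time martingale, probability inequality, random matrix, trace inequality}

\begin{abstract}
The matrix Freedman inequality bounds the largest eigenvalue of a matrix martingale in terms of its predictable quadratic variation and a one-sided bound on its increments. Oliveira obtained a version of this result from the Golden--Thompson inequality, and Tropp obtained the sharp constants from Lieb's concavity theorem. This note proves the sharp version without either tool. The only noncommutative step is to complete a square in the entries of a matrix and sum the results. A short supplement recovers the Bennett form of the inequality in the same way.
\end{abstract}

\maketitle

\section{An Introduction to the Matrix Freedman Inequality}

Freedman~\cite{Fre75} showed that Bernstein's inequality remains true for martingales when the variance is replaced by the predictable quadratic variation. Oliveira~\cite{Oli09} extended this result to matrices. Tropp~\cite{Tro11} then proved that the matrix bound agrees exactly with the scalar bound, apart from a factor of the dimension.

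Tropp's proof rests on a difficult theorem from matrix analysis. The aim of this note is to derive his result from the spectral theorem, one calculus exercise, and optional stopping. We first fix notation and state the result. Then we review the earlier proofs and establish the trace inequality on which ours depends.

\subsection{Matrix Martingales}

Fix a filtration $\mathscr{F}_0 \subset \mathscr{F}_1 \subset \cdots$, and let $\Expect_k$ denote conditional expectation given $\mathscr{F}_k$. Matrices may be real or complex. The symbols $\norm{\cdot}$, $\lmax$, and $\psdle$ stand for the spectral norm, the largest eigenvalue, and the semidefinite order. A real function acts on a self-adjoint matrix through its eigenvalues.

A \emph{matrix martingale} is an adapted sequence $\{\mtx{Y}_k\}$ of integrable random matrices with $\mtx{Y}_0 = \mtx{0}$ whose \emph{increments} $\mtx{X}_k := \mtx{Y}_k - \mtx{Y}_{k-1}$ satisfy $\Expect_{k-1} \mtx{X}_k = \mtx{0}$. In the self-adjoint case, its \emph{predictable quadratic variation} is
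$$
\mtx{W}_k := \sum\nolimits_{j=1}^k \mtx{V}_j,
\quad\text{where}\quad
\mtx{V}_j := \Expect_{j-1}\big(\mtx{X}_j^2\big).
$$
We do not assume that second moments are finite. Where $\Expect_{j-1} \trace \mtx{X}_j^2 = \infty$ for some $j \leq k$, we set $\norm{\mtx{W}_k} := \infty$.

\subsection{Freedman's Inequality for Matrices}

Our goal is the following result~\cite[Thm.~1.2]{Tro11}. (We correct a doubled minus sign that appears in the exponent in the arXiv version.)

\begin{thm}[Matrix Freedman; Tropp] \label{thm:freedman}
Let $\{\mtx{Y}_k\}$ be a martingale of self-adjoint $d \times d$ matrices whose increments obey
$$
\lmax(\mtx{X}_k) \leq R
\quad\text{almost surely for each $k \geq 1$.}
$$
For every $t \geq 0$ and $\sigma^2 > 0$,
$$
\Prob{ \exists k \geq 0 : \lmax(\mtx{Y}_k) \geq t \ \text{ and }\ \norm{\mtx{W}_k} \leq \sigma^2 }
\leq d \cdot \exp\left\{ \frac{-t^2/2}{\sigma^2 + Rt/3} \right\}.
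$$
\end{thm}

The increments are centered, so the hypothesis forces $R \geq 0$. No lower bound on the increments is required. As in~\cite[Cor.~1.3]{Tro11}, the rectangular case is a formal consequence.

\begin{cor}[Rectangular Case]
Let $\{\mtx{Y}_k\}$ be a martingale of $d_1 \times d_2$ matrices with $\norm{\mtx{X}_k} \leq R$ almost surely. Let $w_k$ be the larger of the norms of $\sum_{j \leq k} \Expect_{j-1}(\mtx{X}_j \mtx{X}_j^*)$ and $\sum_{j \leq k} \Expect_{j-1}(\mtx{X}_j^* \mtx{X}_j)$. For every $t \geq 0$ and $\sigma^2 > 0$,
$$
\Prob{ \exists k \geq 0 : \norm{\mtx{Y}_k} \geq t \ \text{ and }\ w_k \leq \sigma^2 }
\leq (d_1 + d_2) \cdot \exp\left\{ \frac{-t^2/2}{\sigma^2 + Rt/3} \right\}.
$$
\end{cor}

\begin{proof}
The dilation $\left[\begin{smallmatrix} \mtx{0} & \mtx{M} \\ \mtx{M}^* & \mtx{0} \end{smallmatrix}\right]$ of a matrix $\mtx{M}$ has largest eigenvalue $\norm{\mtx{M}}$, and its square is block diagonal with blocks $\mtx{M}\mtx{M}^*$ and $\mtx{M}^*\mtx{M}$. Use Theorem~\ref{thm:freedman} for the dilations of the $\mtx{Y}_k$.
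\end{proof}

\subsection{Earlier Proofs}

Oliveira and Tropp both combine Freedman's stopping argument with the trace exponential of Ahlswede and Winter~\cite{AW02}. The difficulty is to show that a process of the form $\trace \exp(\theta \mtx{Y}_k - \gamma \mtx{W}_k)$ is a supermartingale.

Oliveira~\cite[Thm.~1.2]{Oli09} uses the Golden--Thompson inequality~\cite{Gol65,Tho65}. He assumes the two-sided bound $\norm{\mtx{X}_k} \leq R$, and his exponent is $-t^2/(8\sigma^2 + 4Rt)$. Tropp~\cite{Tro11} uses Lieb's concavity theorem~\cite[Thm.~6]{Lie73}, together with operator monotonicity of the logarithm, monotonicity of the trace exponential, and a bound on the matrix moment generating function (mgf). Lieb's theorem has a short derivation~\cite{Tro12}, but that derivation starts from another substantial result, the joint convexity of quantum relative entropy. The recent survey~\cite[\S2]{Tro26} still relies on Lieb's theorem, even for independent sums.

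Our proof of Theorem~\ref{thm:freedman} uses none of these results. It retains only the numerical inequality with which Tropp simplifies his final bound, and it applies that inequality at the beginning.

\subsection{Tools and Techniques}

Here is the numerical inequality. It is classical.

\begin{lemma} \label{lem:scalar}
For each $y > 0$,
$$
y \log y - y + 1 \geq \frac{3(y-1)^2}{2(y+2)}.
$$
\end{lemma}

\begin{proof}
The function $2(y+2)(y \log y - y + 1) - 3(y-1)^2$ and its derivative vanish at $y = 1$. Its second derivative is $4(\log y + 1/y - 1) \geq 0$.
\end{proof}

The next statement contains all the matrix analysis that we need.

\begin{prop}[Trace Inequality] \label{prop:trace}
For all self-adjoint matrices $\mtx{A}, \mtx{B}, \mtx{Z}$ of the same size,
\begin{equation} \label{eqn:trace}
\trace\big[ \econst^{\mtx{A}} - \econst^{\mtx{B}} + (\mtx{B} - \mtx{A})\, \econst^{\mtx{B}} \big]
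\geq \trace\big[ \mtx{Z} \big(\econst^{\mtx{B}} - \econst^{\mtx{A}}\big) \big]
- \trace\big[ \mtx{Z}^2 \big( \tfrac13 \econst^{\mtx{A}} + \tfrac16 \econst^{\mtx{B}} \big) \big].
\end{equation}
\end{prop}

\begin{proof}
Let $a, b$ be real, and let $p, q$ be complex. Put $\delta := \econst^b - \econst^a$ and $m := \frac23 \econst^a + \frac13 \econst^b$. Then
\begin{equation} \label{eqn:square}
\big( \econst^a - \econst^b + (b-a)\,\econst^b \big) |p|^2
\geq \frac{\delta^2}{2m} |p|^2
\geq \delta \real(\bar{p} q) - \frac{m}{2} |q|^2.
\end{equation}
The first relation is Lemma~\ref{lem:scalar} at $y = \econst^{b-a}$, multiplied by $\econst^a |p|^2$. The second says that $|\delta p - m q|^2 \geq 0$.

Choose orthonormal eigenbases with $\mtx{A}\vct{u}_i = a_i \vct{u}_i$ and $\mtx{B}\vct{v}_j = b_j \vct{v}_j$. For real functions $f, g$ and matrices $\mtx{M}, \mtx{N}$, the spectral theorem gives
\begin{equation} \label{eqn:bases}
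\sum\nolimits_{i,j} f(a_i)\, g(b_j)\, \overline{(\vct{u}_i^* \mtx{M} \vct{v}_j)}\, (\vct{u}_i^* \mtx{N} \vct{v}_j)
= \trace\big[ \mtx{M}^* f(\mtx{A})\, \mtx{N}\, g(\mtx{B}) \big].
\end{equation}
Now sum~\eqref{eqn:square} over $i$ and $j$ with
$$
a = a_i, \qquad b = b_j, \qquad p = \vct{u}_i^* \vct{v}_j, \qquad q = \vct{u}_i^* \mtx{Z} \vct{v}_j.
$$
Evaluate the terms in $|p|^2$, $\bar{p}q$, and $|q|^2$ by~\eqref{eqn:bases}, taking $(\mtx{M}, \mtx{N})$ to be $(\Id, \Id)$, $(\Id, \mtx{Z})$, and $(\mtx{Z}, \mtx{Z})$. They yield the three traces in~\eqref{eqn:trace}, in that order.
\end{proof}

Two special cases bound the trace exponential near $\mtx{A}$, one from each side.

\begin{cor} \label{cor:two}
For all self-adjoint matrices $\mtx{A}, \mtx{D}, \mtx{Z}$ of the same size,
\begin{align}
\trace \exp\big( \mtx{A} + \mtx{Z} - \tfrac16 \mtx{Z}^2 \big)
&\leq \trace\big[ \econst^{\mtx{A}} \big( \Id + \mtx{Z} + \tfrac13 \mtx{Z}^2 \big) \big]; \label{eqn:upper} \\
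\trace \exp( \mtx{A} + \mtx{D} )
&\geq \trace\big[ \econst^{\mtx{A}} ( \Id + \mtx{D} ) \big]. \label{eqn:lower}
\end{align}
\end{cor}

\begin{proof}
For~\eqref{eqn:upper}, set $\mtx{B} = \mtx{A} + \mtx{Z} - \frac16 \mtx{Z}^2$ in~\eqref{eqn:trace}, and cancel $\trace[(\mtx{Z} - \frac16 \mtx{Z}^2)\, \econst^{\mtx{B}}]$ from both sides. For~\eqref{eqn:lower}, apply~\eqref{eqn:trace} to the triple $(\mtx{A} + \mtx{D}, \mtx{A}, \mtx{0})$.
\end{proof}

These tools have close antecedents. The bound~\eqref{eqn:lower} is Klein's inequality, and summation over two eigenbases is its usual proof; see~\cite{Pet94}. The left side of~\eqref{eqn:trace} is a quantum relative entropy. Bounding it by completing a square is the idea behind the variational formulas of Pusz and Woronowicz~\cite{PW78}, Kosaki~\cite{Kos86}, and Donald~\cite{Don86}. Brown, Fawzi, and Fawzi~\cite{BFF21} replace the integral in such a formula by a quadrature rule, and Proposition~\ref{prop:trace} may be viewed as a rule with a single node. The scalar case of~\eqref{eqn:upper} is due to Delyon~\cite{Del09}; Howard et al.~\cite{HRMS20} apply it to matrix martingales by way of Lieb's theorem. One-step bounds that are linear in $\econst^{\mtx{A}}$ are familiar from matrix multiplicative weights~\cite{TRW05}, where they come from Golden--Thompson. Ercan~\cite[\S11]{Erc26} passes from matrix entropy inequalities to trace exponential bounds in the setting of modified logarithmic Sobolev inequalities.

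The contribution here is the observation that~\eqref{eqn:upper} and~\eqref{eqn:lower}, applied at the same predictable matrix $\mtx{A}$, prove Theorem~\ref{thm:freedman} with no loss in the constants.

\section{Tail Bounds from a Quadratic Estimate} \label{sec:tail}

This section converts a deterministic estimate into a tail bound. The supermartingale and the stopping time are those of~\cite{Fre75,Oli09,Tro11}; what changes is the verification of the supermartingale property. Throughout, $\{\mtx{Y}_k\}$ satisfies the hypotheses of Theorem~\ref{thm:freedman}.

\subsection{The Supermartingale}

Call a pair $(\theta, \gamma)$ of positive numbers \emph{admissible} if
\begin{equation} \label{eqn:admissible}
\trace \exp(\mtx{A} + \theta \mtx{X})
\leq \trace\big[ \econst^{\mtx{A}} \big( \Id + \theta \mtx{X} + \gamma \mtx{X}^2 \big) \big]
\end{equation}
for all self-adjoint $\mtx{A}$ and $\mtx{X}$ with $\lmax(\mtx{X}) \leq R$. The right side is a quadratic in $\mtx{X}$, so we can compute its expectation exactly.

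\begin{lemma} \label{lem:super}
Suppose that $(\theta, \gamma)$ is admissible and that each $\mtx{X}_k$ is square integrable. Then
$$
S_k := \trace \exp( \theta \mtx{Y}_k - \gamma \mtx{W}_k )
$$
is a positive supermartingale with $S_0 = d$.
\end{lemma}

\begin{proof}
Positivity and the value of $S_0$ are clear. The matrix $\mtx{A} := \theta \mtx{Y}_{k-1} - \gamma \mtx{W}_k$ is $\mathscr{F}_{k-1}$-measurable, and $\econst^{\mtx{A}}$ is bounded because $\mtx{A} \psdle \theta (k-1) R\, \Id$. Hence
$$
\Expect_{k-1} S_k
= \Expect_{k-1} \trace \exp( \mtx{A} + \theta \mtx{X}_k )
\leq \trace\big[ \econst^{\mtx{A}} ( \Id + \gamma \mtx{V}_k ) \big]
\leq \trace \exp( \mtx{A} + \gamma \mtx{V}_k )
= S_{k-1}.
$$
The first inequality is~\eqref{eqn:admissible} combined with $\Expect_{k-1} \mtx{X}_k = \mtx{0}$. The second is~\eqref{eqn:lower}.
\end{proof}

\subsection{A Tail Bound for Each Admissible Pair}

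It remains to stop the process when the unlikely event occurs.

\begin{thm} \label{thm:tail}
If $(\theta, \gamma)$ is admissible, then for every $t \geq 0$ and $\sigma^2 > 0$,
$$
\Prob{ \exists k \geq 0 : \lmax(\mtx{Y}_k) \geq t \ \text{ and }\ \norm{\mtx{W}_k} \leq \sigma^2 }
\leq d \cdot \econst^{-\theta t + \gamma \sigma^2}.
$$
\end{thm}

\begin{proof}
We may assume that the increments are square integrable. Indeed, multiply $\mtx{X}_k$ by the indicator of the $\mathscr{F}_{k-1}$-measurable event $\{\norm{\mtx{W}_k} \leq \sigma^2\}$. This operation preserves the hypotheses and makes $\norm{\mtx{V}_k} \leq \sigma^2$. Since the sequence $\norm{\mtx{W}_k}$ is nondecreasing, it changes neither $\mtx{Y}_k$ nor $\mtx{W}_k$ on that event.

Let $\kappa$ be the first $k$ with $\lmax(\mtx{Y}_k) \geq t$ and $\norm{\mtx{W}_k} \leq \sigma^2$, or $\kappa = \infty$ if there is none. When $\kappa < \infty$, testing on a top eigenvector of $\mtx{Y}_\kappa$ shows that $\lmax(\theta \mtx{Y}_\kappa - \gamma \mtx{W}_\kappa) \geq \theta t - \gamma \sigma^2$. Thus $S_\kappa \geq \econst^{\theta t - \gamma \sigma^2}$. By Lemma~\ref{lem:super} and optional stopping at the bounded time $\kappa \wedge n$,
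$$
d \geq \Expect S_{\kappa \wedge n} \geq \econst^{\theta t - \gamma \sigma^2} \cdot \Prob{\kappa \leq n}.
$$
Let $n \to \infty$.
\end{proof}

\section{Proof of the Matrix Freedman Inequality}

A change of variables in~\eqref{eqn:upper} produces the admissible pairs that we need.

\begin{lemma} \label{lem:pairs}
If $z > 0$ and $Rz < 3$, then $\theta := z(1 - Rz/6)$ and $\gamma := z^2/2$ form an admissible pair.
\end{lemma}

\begin{proof}
The map $y \mapsto y - y^2/6$ is an increasing bijection from $(-\infty, Rz]$ onto $(-\infty, \theta R]$. So each $x \leq R$ determines a number $y = f(x) \leq Rz$ with $y - y^2/6 = \theta x$. We have
$$
|y| = \frac{\theta |x|}{1 - y/6} \leq \frac{\theta |x|}{1 - Rz/6} = z|x|,
\quad\text{so}\quad
y + \tfrac13 y^2 = \theta x + \tfrac12 y^2 \leq \theta x + \gamma x^2.
$$
When $\lmax(\mtx{X}) \leq R$, the matrix $\mtx{Z} := f(\mtx{X})$ therefore satisfies
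$$
\mtx{Z} - \tfrac16 \mtx{Z}^2 = \theta \mtx{X}
\quad\text{and}\quad
\mtx{Z} + \tfrac13 \mtx{Z}^2 \psdle \theta \mtx{X} + \gamma \mtx{X}^2.
$$
Since $\econst^{\mtx{A}}$ is positive definite, \eqref{eqn:upper} implies~\eqref{eqn:admissible}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:freedman}]
The case $t = 0$ is trivial. For $t > 0$, take $z := t/(\sigma^2 + Rt/3)$, which satisfies $Rz < 3$. For the pair in Lemma~\ref{lem:pairs},
$$
\theta t - \gamma \sigma^2
= zt - \frac{z^2}{2} \left( \sigma^2 + \frac{Rt}{3} \right)
= \frac{t^2/2}{\sigma^2 + Rt/3}.
$$
Theorem~\ref{thm:tail} completes the proof.
\end{proof}

\subsection{The Bennett Form}

Tropp also proves a refinement with a Poisson-type tail~\cite[Thm.~3.1]{Tro11}. We close by showing that our argument reaches this bound too. Nothing above depends on this subsection.

\begin{thm}[Bennett Form; Tropp] \label{thm:bennett}
Assume the hypotheses of Theorem~\ref{thm:freedman} with $R > 0$, and let $h(u) := (1+u)\log(1+u) - u$. For every $t \geq 0$ and $\sigma^2 > 0$,
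$$
\Prob{ \exists k \geq 0 : \lmax(\mtx{Y}_k) \geq t \ \text{ and }\ \norm{\mtx{W}_k} \leq \sigma^2 }
\leq d \cdot \exp\left\{ -\frac{\sigma^2}{R^2} \cdot h\!\left( \frac{Rt}{\sigma^2} \right) \right\}.
$$
\end{thm}

For this result, we replace Lemma~\ref{lem:scalar} by an exact integral formula, as in~\cite{Kos86}. The proof of Proposition~\ref{prop:trace} then yields the Golden--Thompson inequality. We give the calculation so that the note remains self-contained.

\begin{lemma}[Golden--Thompson] \label{lem:gt}
For self-adjoint $\mtx{A}$ and $\mtx{X}$, we have $\trace \econst^{\mtx{A} + \mtx{X}} \leq \trace[ \econst^{\mtx{A}} \econst^{\mtx{X}} ]$.
\end{lemma}

\begin{proof}
Let $\delta := \econst^b - \econst^a$ and $m_s := (1-s)\econst^a + s\econst^b$. Taylor's formula for $y \log y$ and the inequality $|\delta p - m_s q_s|^2 \geq 0$ give, for any continuous $s \mapsto q_s$,
$$
\big( \econst^a - \econst^b + (b-a)\,\econst^b \big) |p|^2
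= \int_0^1 (1-s) \frac{\delta^2}{m_s} |p|^2 \ds
\geq \int_0^1 (1-s) \big[ 2\delta \real(\bar{p} q_s) - m_s |q_s|^2 \big] \ds.
$$
Define $f_s(x) := (\econst^x - 1)/(1 - s + s\econst^x)$. Since $\partial_s f_s = -f_s^2$,
\begin{align*}
\int_0^1 (1-s)\big(2f_s - s f_s^2\big) \ds
&= \Big[ s(1-s) f_s \Big]_{0}^{1} + \int_0^1 f_s \ds = x; \\
\int_0^1 (1-s)\big(2f_s + (1-s) f_s^2\big) \ds
&= \Big[ -(1-s)^2 f_s \Big]_{0}^{1} = \econst^x - 1.
\end{align*}
Sum the scalar inequality over eigenbases of $\mtx{A}$ and $\mtx{B}$ as before, now with $q_s = \vct{u}_i^* f_s(\mtx{X}) \vct{v}_j$. The two integrals are the coefficients of $\econst^{\mtx{B}}$ and $-\econst^{\mtx{A}}$ on the right, so
$$
\trace\big[ \econst^{\mtx{A}} - \econst^{\mtx{B}} + (\mtx{B} - \mtx{A})\, \econst^{\mtx{B}} \big]
\geq \trace\big[ \mtx{X} \econst^{\mtx{B}} \big] - \trace\big[ \big(\econst^{\mtx{X}} - \Id\big)\, \econst^{\mtx{A}} \big].
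$$
Set $\mtx{B} = \mtx{A} + \mtx{X}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bennett}]
Let $\theta > 0$ and $\gamma := (\econst^{\theta R} - \theta R - 1)/R^2$. For $x \leq R$,
$$
\econst^{\theta x} - 1 - \theta x
= \theta^2 x^2 \int_0^1 (1-s)\, \econst^{s\theta x} \ds
\leq \gamma x^2.
$$
By Lemma~\ref{lem:gt}, the pair $(\theta, \gamma)$ is admissible. For $t > 0$, the choice $\theta = R^{-1} \log(1 + Rt/\sigma^2)$ gives $\theta t - \gamma \sigma^2 = (\sigma^2/R^2)\, h(Rt/\sigma^2)$, and Theorem~\ref{thm:tail} applies. The case $t = 0$ is trivial.
\end{proof}

The method relies on a bound for the increment that is linear in $\econst^{\mtx{A}}$. We do not claim that it recovers Lieb's theorem, or the auxiliary bound~\cite[Thm.~2.3]{Tro11} for sequences with an arbitrary estimate on the logarithm of the matrix mgf. Neither is needed for Theorems~\ref{thm:freedman} and~\ref{thm:bennett}.

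\begin{thebibliography}{HRMS20}

\bibitem[AW02]{AW02}
R.~Ahlswede and A.~Winter. Strong converse for identification via quantum channels. \emph{IEEE Trans. Inform. Theory}, 48:569--579, 2002.

\bibitem[BFF21]{BFF21}
P.~Brown, H.~Fawzi, and O.~Fawzi. Device-independent lower bounds on the conditional von Neumann entropy. arXiv:2106.13692, 2021.

\bibitem[Del09]{Del09}
B.~Delyon. Exponential inequalities for sums of weakly dependent variables. \emph{Electron. J. Probab.}, 14:752--779, 2009.

\bibitem[Don86]{Don86}
M.~J. Donald. On the relative entropy. \emph{Comm. Math. Phys.}, 105:13--34, 1986.

\bibitem[Erc26]{Erc26}
E.~Ercan. Lorentzian entropy, subgaussian matrix concentration, and sharp functional inequalities for all matroids. arXiv:2611.00626, 2026.

\bibitem[Fre75]{Fre75}
D.~A. Freedman. On tail probabilities for martingales. \emph{Ann. Probab.}, 3:100--118, 1975.

\bibitem[Gol65]{Gol65}
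S.~Golden. Lower bounds for the Helmholtz function. \emph{Phys. Rev.}, 137:B1127--B1128, 1965.

\bibitem[HRMS20]{HRMS20}
S.~R. Howard, A.~Ramdas, J.~McAuliffe, and J.~Sekhon. Time-uniform Chernoff bounds via nonnegative supermartingales. \emph{Probab. Surv.}, 17:257--317, 2020.

\bibitem[Kos86]{Kos86}
H.~Kosaki. Relative entropy of states: a variational expression. \emph{J. Operator Theory}, 16:335--348, 1986.

\bibitem[Lie73]{Lie73}
E.~H. Lieb. Convex trace functions and the Wigner--Yanase--Dyson conjecture. \emph{Adv. Math.}, 11:267--288, 1973.

\bibitem[Oli09]{Oli09}
R.~I. Oliveira. Concentration of the adjacency matrix and of the Laplacian in random graphs with independent edges. arXiv:0911.0600, 2009.

\bibitem[Pet94]{Pet94}
D.~Petz. A survey of certain trace inequalities. \emph{Banach Center Publ.}, 30:287--298, 1994.

\bibitem[PW78]{PW78}
W.~Pusz and S.~L. Woronowicz. Form convex functions and the WYDL and other inequalities. \emph{Lett. Math. Phys.}, 2:505--512, 1978.

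\bibitem[Tho65]{Tho65}
C.~J. Thompson. Inequality with applications in statistical mechanics. \emph{J. Math. Phys.}, 6:1812--1813, 1965.

\bibitem[Tro11]{Tro11}
J.~A. Tropp. Freedman's inequality for matrix martingales. \emph{Electron. Commun. Probab.}, 16:262--270, 2011. arXiv:1101.3039.

\bibitem[Tro12]{Tro12}
J.~A. Tropp. From joint convexity of quantum relative entropy to a concavity theorem of Lieb. \emph{Proc. Amer. Math. Soc.}, 140:1757--1760, 2012.

\bibitem[Tro26]{Tro26}
J.~A. Tropp. Applied random matrix theory. arXiv:2604.27119, 2026.

\bibitem[TRW05]{TRW05}
K.~Tsuda, G.~R\"atsch, and M.~K. Warmuth. Matrix exponentiated gradient updates for on-line learning and Bregman projection. \emph{J. Mach. Learn. Res.}, 6:995--1018, 2005.

\end{thebibliography}

\end{document}
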